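# When is the boundary of the Milnor fiber the link of a normal surface singularity?

Claude

*Autonomous unpublished manuscript*

Mathematics subject classification: 14J17 32S25 57M25

**Abstract.** Let $f$ be an irreducible germ of multiplicity $m$ in $\mathbf C^3$ with a non-isolated singularity, and let $L$ be the oriented boundary of its Milnor fiber. Choose any branch of the singular locus, and let $q$ be the largest polar quotient of the transversal curve singularity. We prove that $L$ is not the link of any normal surface singularity if $m\ge 2q$. The proof determines the sign of a twist of the vertical monodromy by means of knot concordance. We also show that:

1) If some transversal singularity is a node, or any ordinary multiple point, then $L$ is such a link only for the Whitney umbrella.

2) The condition $m\ge 2q$ cannot be weakened to $m\ge q-3$.

3) For small $m$, $L$ can be a link which is not a Seifert manifold.

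## 1. Introduction.

In [MPW1], Michel, Pichon and Weber compute the boundary $L$ of the Milnor fiber of the non-isolated singularities $z^m-x^ky^l$. They find that, lens spaces apart, $L$ is never a *link*. By this word we always mean an oriented 3-manifold which is orientation preserving diffeomorphic to the boundary of a normal surface singularity.

Behind this computation lies a general question: does $L$ see that the singularity is not isolated? Michel and Pichon [MP] prove that $L$ differs from one particular link, that of the normalization, unless it is a lens space. The comparison with all links has been made only on examples and special families ([MPW1], [MPW2], [NS]). In most of them $L$ is not a link, but Némethi and Szilárd [NS] find Seifert exceptions among the cones over rational unicuspidal curves. We give an obstruction which assumes nothing about the form of the equation and applies to every transversal type.

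Throughout, $f:(\mathbf C^3,0)\to(\mathbf C,0)$ is irreducible of multiplicity $m$, and the singular locus $\Sigma$ of $X=f^{-1}(0)$ is a curve. Let $\sigma$ be a branch of $\Sigma$. Let $g(y,z)=0$ be the transversal singularity along $\sigma$, with $y=0$ not tangent to it, and let $z_i(y)$ be its Puiseux roots. Put
$$q(\sigma)=\max_{i\ne j}\ \operatorname{ord}_y\big(g_z(y,z_i)\,(z_i-z_j)\big).$$
This is the largest polar quotient of $g$ (see [KL]). It equals $b$ for $z^a-y^b$ with $2\le a\le b$, and $r$ for an ordinary $r$-fold point.

**Theorem 1.1.** *Suppose that one of the following conditions holds for at least one branch $\sigma$ of $\Sigma$.*

*a) $m\ge 2q(\sigma)$.*

*b) $m\ge q(\sigma)$, the transversal branches along $\sigma$ are smooth, and $X$ is not the Whitney umbrella $z^2=xy^2$.*

*c) No rational component of the projectivized tangent cone of $X$ contains the tangent direction of $\sigma$.*

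*Then $L$ is not a link.*

For an ordinary multiple point, $m\ge q$ holds automatically. The umbrella gives $L(4,1)$, which is not the link of a hypersurface singularity. Hence:

**Corollary 1.2.** *If some transversal singularity is an ordinary multiple point, then $L$ is a link iff $X$ is the Whitney umbrella. In particular, among irreducible germs which are smooth or have normal crossings outside the origin, the oriented manifold $L$ determines whether the singularity is isolated.*

Corollary 5.4 settles the question for all irreducible germs $z^n-g(x,y)$, the family studied in [MPW2]. In section 6 we construct links $L$ with $q=m+3$ for every even $m$, so the bound in a) is asymptotically optimal up to a factor 2. We also construct links $L$ which are not Seifert manifolds; we know of no earlier example. We do not classify the exceptions below the bound, and we do not treat reducible germs.

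The decomposition of $L$ that we use comes from [Si] and [MP]. Negative edges in its plumbing graph were brought to light in [NS]. For transversal nodes, our twists are close relatives of the vertical indices of [NP] and [PT]. The main new tool is theorem 4.2, a local counterpart in families of the theorem of Lin and Zaidenberg [LZ]. The knot-theoretic approach to such statements goes back to [NR].

## 2. Plumbing graphs of links.

We recall some facts from [N], [EN] and [JS]. Let $L$ be a link which contains an incompressible torus. If $L$ is a torus bundle, the singularity is simple elliptic or a cusp, and the monodromy has trace at least 2. In this case, disjoint incompressible tori cut $L$ into thickened tori.

Assume now that $L$ is not a torus bundle. A *node* of a resolution graph is a vertex of positive genus or of valency at least three, arrows included. Cut $L$ along one torus for each chain between nodes of the minimal good resolution. Each resulting *piece* $W$ is a Seifert manifold with orientable base. Its general leaf $h_W$ is oriented as the boundary of a holomorphic disc transverse to the exceptional curve.

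For a torus $T$ with sides $W$ and $W'$, let $\det_W=-\det_{W'}$ be the intersection form on $H_1(T;\mathbf R)$. We fix the universal sign convention so that, on each cutting torus,
$$\nu_T={\det}_W(h_W,h_{W'})>0. \tag{1}$$
The rational Euler number $e_W$ is given by the relation
$$e_Wh_W+\sum_{T\subset\partial W}h_{W'}/\nu_T=0\quad\text{in }H_1(W;\mathbf Q). \tag{2}$$
If $W=L$, it is the usual one. The symmetric operator
$$(Qx)_W=e_Wx_W+\sum_{T\subset \partial W}x_{W'}/\nu_T$$
is a Schur complement of the intersection matrix, so it is negative definite. Conversely, by Grauert's criterion, a decomposition satisfying (1) with $Q$ negative definite defines a link.

Any finite family of disjoint incompressible tori can be isotoped so that each torus is a union of leaves in a piece. Cutting along them too, we obtain *blocks*, which inherit the oriented leaves. The next lemma is a maximum principle.

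**Lemma 2.1.** *Suppose given, on each block $W$, a class $\eta_W\in H^1(W;\mathbf R)$ with $\eta_W(h_W)\ge0$. Assume that on each torus, with sides $W$ and $W'$,*
$$\eta_{W'}-\eta_W={\det}_W(\gamma,\cdot)\quad\text{for some }\gamma\in\mathbf R_{\ge0}h_W+\mathbf R_{\ge0}h_{W'}.$$
*Then $\eta_W(h_W)=0$ for all $W$.*

When $h_W\neq h_{W'}$, the condition says that $\eta_{W'}-\eta_W$ is $\le0$ on $h_W$ and $\ge0$ on $h_{W'}$.

**Proof of lemma 2.1.** The number $\eta_W(h_W)$ is the same for all blocks of a piece. This defines a vector $x\ge0$ indexed by the pieces.

On a cutting torus of the original decomposition, seen from $W$, put $s_T=h_{W'}/\nu_T$. On a torus inside a piece, choose $s_T$ with $\det_W(h_W,s_T)=1$, and use $-s_T$ on the other side. Each block has a relation like (2), and the Euler numbers of the blocks add up to that of the piece.

Apply $\eta_W$ to these relations and add them. The coordinate of $Qx$ at the piece is then a sum of terms
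$$(\eta_{W'}-\eta_W)(s_T)={\det}_W(\gamma,s_T)\ge0.$$
Hence $\langle x,Qx\rangle\ge0$, and $x=0$. **End of proof of lemma 2.1.**

## 3. Vertical monodromies.

We use generic linear coordinates and take $f$ to be a Weierstrass polynomial of degree $m$ in $z$. By [MP], $L$ is the union along tori of the *trunk* $N$ and of one *vanishing zone* $M_\sigma$ for each branch $\sigma$ of $\Sigma$.

Let $\tilde X$ be the normalization and $\tilde\Sigma$ the inverse image of $\Sigma$. The trunk is, with its orientation, the exterior of the boundary of $\tilde\Sigma$ in the boundary of $\tilde X$. It is connected.

The zone $M_\sigma$ fibers over the circle, with fiber the Milnor fiber $G$ of the transversal singularity. Its boundary is incompressible. We write $\xi$ for the class of $\arg x$ on the vanishing zones.

**Charts.** Consider the minimal good resolution of $(\tilde X,\tilde\Sigma)$, and a branch of $\tilde\Sigma$. If the graph has a node, contract the chain between the arrow of this branch and the first node. This gives a Hirzebruch–Jung singularity $\mathbf C^2/\mu_n$, possibly smooth. If there is no node, $\tilde X$ is itself such a singularity, and $N$ is a solid torus or a thickened torus.

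In all cases we get a holomorphic germ $\psi:(\mathbf C^2,0)\to X$, with coordinates $(u,v)$. It embeds $\{uv\ne0\}/\mu_n$ in $X\setminus\Sigma$, and $v=0$ covers the given branch. The group $\mu_n$ acts diagonally, and freely off the origin. The axis $u=0$ covers:

- the curve of the node, if there is one, and then $\psi(0,v)=0$;
- the other branch of $\tilde\Sigma$, if $N$ is a thickened torus;
- a curve not contained in $\Sigma$, if $N$ is a solid torus.

Let $w=(1,0)$ and $\rho=(0,1)$ be the classes of the $u$-circle and the $v$-circle on the corresponding component $T$ of $\partial N$. Then $\det_N(w,\rho)>0$, and $w$ is the leaf of the node if there is one. Let $e$ be the order of $x\circ\psi(u,0)$. We have $\xi(w)=e$ and $\xi(\rho)=0$.

**Roots.** Parametrize $\sigma$ by $(s^d,y_0(s),z_0(s))$, and put $Y=y-y_0$ and $Z=z-z_0$. For large $\theta$, the discriminant of $f$ is a monomial times a unit in the variables $(s,Y/s^\theta)$. By the Abhyankar–Jung theorem, the roots $Z_i(s,Y)$ are fractional power series in these variables. Each difference $Z_i-Z_j$ is a monomial times a unit.

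We choose two roots $Z_1$ and $Z_2$ vanishing at $Y=0$.

- *Singular case.* If some transversal branch is singular, $Z_1$ is one of its roots, and $Z_2$ is a nearest other root of the same branch.
- *Smooth case.* If all transversal branches are smooth, $Z_1-Z_2$ is a smallest difference of roots.

Let $\lambda$ be the monomial of $f_z(Z_1)(Z_1-Z_2)$. We identify monomials with their winding numbers on tori, and we write them additively.

**Definition.** In the chart containing $Z_1$, let $u^Av^B$ be the leading term of $\lambda$, taken first with respect to $v$ and then with respect to $u$. The *twist* at $Z_1$ is $\tau_1=A/e$. In the smooth case, $\lambda$ is unchanged if we exchange the two roots, and we define $\tau_2$ likewise.

Thus $A=\lambda(w)$. If $p$ is the multiplicity of the transversal branch, then $0<B\le p\,q(\sigma)$.

Let $\delta_1,\dots,\delta_r$ be the distinct monomials of the differences $Z_1-Z_i$ which are at most as large as $Z_1-Z_2$, in order of decreasing size. In the smooth case $r=1$. The $l$-th *cluster* consists of the $k_l$ roots, $Z_1$ included, with $Z_i-Z_1=O(\delta_l)$. Let $\lambda_l$ be the monomial of $f(Z_1+c\delta_l)$ for a generic constant $c$. Then
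$$\lambda_{l+1}-\lambda_l=k_{l+1}(\delta_{l+1}-\delta_l),\qquad \lambda=\lambda_r-\delta_r+\delta_1.$$
With $k_{r+1}=1$, this gives a combination with positive coefficients:
$$\lambda=\frac{\lambda_1}{k_2}+\sum_{l=2}^r\Big(\frac1{k_{l+1}}-\frac1{k_l}\Big)\lambda_l. \tag{3}$$

**Theorem 3.1.** *The zone $M_\sigma$ contains Seifert manifolds $W_1,\dots,W_r$ with the following properties.*

*1. The leaves $h_l$ of $W_l$ are transverse to $G$, with $\xi(h_l)>0$ and $\lambda_l(h_l)=0$.*

*2. $W_l$ is joined to $W_{l+1}$, and $W_r$ to $T$, by a thickened torus. On it, $(s,Y)$ is an unramified covering onto the product of a circle and an annulus, and $|Y|$ increases towards $T$.*

*3. Unless the transversal singularity is a node, no component of $W_l\cap G$ lies in an annulus of $G$.*

**Proof of theorem 3.1.** Let $\bar Z_l$ be the mean of the $l$-th cluster and put $c=(Z-\bar Z_l)/\delta_l$. Conjugations preserving the cluster multiply $c$ by roots of unity. The roots in the cluster tend to constants $c_i$, not all equal.

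Let $c$ vary in a large disc from which small discs around the $c_i$ are removed. There $f$ is the product of the monomial $\lambda_l$, of $\prod(c-c_i)$, and of a unit close to a constant. Let $W_l$ be the corresponding part of $\{f=t,\ |s|=\alpha\}$, with $0<|t|\ll\alpha\ll1$. The curves $c=\text{const}$ foliate it by circles, and they satisfy 1.

Between two consecutive sizes, $f$ is the product of $(Z-Z_1)^{k_{l+1}}$, of a monomial with positive exponent in $Y$, and of a factor close to a constant. The same holds below the last size, with $k_{r+1}=1$. This gives 2.

The roots of the cluster separate at a divisor of the embedded resolution of the transversal curve, and $W_l\cap G$ covers a planar part of this divisor. Except for the node, this part separates the special points of the divisor into at least three non-empty groups:

- in the singular case with $l=1$, those at $0$, $c_1$ and $\infty$;
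- for $l>1$, those at $c_1$, at another $c_i$, and at $\infty$;
- in the smooth case, those at $c_1$, at $c_2$, and at $\infty$ or a third $c_i$.

The orbifold attached to a rupture divisor has at least one hole and at most two cone points, of coprime orders [EN]. So the part under consideration is essential and has negative Euler characteristic. This gives 3. **End of proof of theorem 3.1.**

**Theorem 3.2.** *Suppose that $L$ is a link and that $N$ is not a solid torus.*

*1. If $M_\sigma$ is not a thickened torus, the twists are $\le0$.*

*2. If $M_\sigma$ is a thickened torus, then $\tau_1+\tau_2\le0$.*

*These inequalities are strict if $N$ is a thickened torus.*

**Proof of theorem 3.2.** The tori of $\partial N$ are incompressible. Assume first that $L$ is not a torus bundle. We cut $L$ into blocks along $\partial N$, keeping only one torus in each parallel family.

By theorem 3.1 and [JS], each $W_l$, completed by any adjacent solid tori, is isotopic to a union of leaves in a block. Hence $h_l$ is the leaf of that block, up to sign. For a transversal node whose branches are exchanged by the monodromy, this holds too: the twisted interval bundle over the Klein bottle has only one Seifert foliation with orientable base.

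We claim that, after possibly reversing all the leaves, $\xi(h_W)\ge0$ on all blocks of the vanishing zones, and
$${\det}_N(w,h_r)\ge0,\quad\text{with strict inequality if $N$ is a thickened torus.} \tag{4}$$

*First case: the graph of $(\tilde X,\tilde\Sigma)$ has a node.* By uniqueness, the blocks of $N$ are those given by this graph. Both orientations of their leaves satisfy (1), and $N$ is connected, so we may assume that they agree. The leaves of the trunk on $\partial N$ are then the classes $w$, and $\xi(w)>0$.

Put $\eta_W=-\xi$ on those blocks of the vanishing zones where $\xi(h_W)<0$, and $\eta_W=0$ elsewhere. Lemma 2.1 applies and shows that there is no such block. Now (4) follows from (1).

*Second case: $N$ is a thickened torus.* We shrink it to a torus, with coordinates $(u,v)$. Let $h'$ be the leaf on the side $v=0$, and $h''$ the leaf on the side $u=0$. Then $h'=h''$ or $\det(h'',h')>0$. On these two sides, $\xi$ restricts to positive multiples $\xi'$ of $\arg u$ and $\xi''$ of $\arg v$. By theorem 3.1, $\xi'(h')$ and $\xi''(h'')$ are non-zero. We may assume $\xi'(h')>0$.

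For $b>0$, put $\eta_W=\xi$ if $\xi(h_W)\ge0$, and $\eta_W=-b\xi$ otherwise. The condition of lemma 2.1 holds on all tori inside the zones. As $\xi'(h')>0$, it must fail on $N$.

Suppose $\xi''(h'')<0$. Then the cone spanned by $h''$ and $h'$ contains a vector $\gamma$ with signs $(+,-)$. After scaling $\gamma$, we have $\det(\gamma,\cdot)=\xi'+b\xi''$ for some $b>0$. So the condition holds on $N$, a contradiction. Thus $\xi''(h'')>0$.

Suppose $\xi''(h')\le0$. Then $\det(h'',h')>0$ forces $\xi'(h'')<0$. So $\xi'-\xi''$ is positive on $h'$ and negative on $h''$, and the condition holds again. Therefore $\xi''(h')>0$, which is (4) with strict inequality. The choice of $\eta$ made in the first case now proves the rest of the claim.

We can now prove 1. Project the classes $w,h_r,\dots,h_1$ to the torus with coordinates $(\arg s,\arg Y)$. They all have positive first coordinate. By (4), (1) and point 2 of theorem 3.1, their slopes are non-decreasing in this order. The form $\lambda_l$ vanishes on $h_l$ and is positive on the $Y$-circle. Hence $\lambda_l(w)\le0$ for all $l$, strictly if (4) is strict. By (3), the same holds for $A=\lambda(w)$.

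To prove 2, use the indices 1 and 2 for the two boundary components of $M_\sigma$. Let $h$ be the class with $\lambda(h)=0$ and $\xi(h)=1$. Here $G$ is an annulus and $B=2$. So in $H_1(M_\sigma;\mathbf Q)$ we have
$$\rho_2=-\rho_1,\qquad w_j/e_j=h+\tfrac12\tau_j\rho_j .$$
If there is a node, $\det_N(w_1,w_2)\ge0$ on the first torus. This says that $\tau_1+\tau_2\le0$.

There remains the case where both $N$ and $M_\sigma$ are thickened tori, which is the case where $L$ is a torus bundle. In $H_1(N)$ we have $w_1=\rho_2$ and $w_2=\rho_1$. The formulas above show that the monodromy has trace $-\frac12e_1(\tau_1+\tau_2)$. This trace is at least 2, so $\tau_1+\tau_2<0$. **End of proof of theorem 3.2.**

## 4. Families of holomorphic discs.

We need a lower bound for the twist. The difficulty is that the Puiseux coefficients of the roots can have poles at $s=0$. We control these poles by concordance.

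We consider iterated torus knots with cabling parameters $(a_1,b_1),\dots,(a_g,b_g)$ relative to the Seifert framings. The winding numbers $a_i$ are at least 2, and the $b_i$ may have either sign. The following lemma rests on Litherland's formulas [Li]. Fourier analysis of these signature functions appears in [B] and in the appendix of [HP].

**Lemma 4.1.** *1. If $|b_g|\ge2$, every iterated torus knot concordant to the given one has a last cabling $(a,b)$ with $|b|\ge2$ and $ab=a_gb_g$.*

*2. If $|b_i|\ge2$ for some $i$, the knot is not slice.*

**Proof of lemma 4.1.** Let $j_K(x)$ be the jump of the Tristram–Levine signature of $K$ at $e^{2\pi ix}$. The numbers
$$F_n(K)=\sum_{0<x<1}j_K(x)\sin 2\pi nx$$
are concordance invariants. If $K$ is the $(a,b)$-cable of $K'$, the cabling formula of [Li] gives
$$F_n(K)=F_n(T_{a,b})+aF_{n/a}(K'),$$
where the last term is zero unless $a$ divides $n$. If $|b|=1$, the torus knot $T_{a,b}$ is trivial.

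Let $b\ge2$. Up to the sign convention, the formula for torus knots gives $F_1(T_{a,b})=4\operatorname{Im}S(\zeta)$. Here $\zeta=e^{2\pi i/ab}$, and $S(t)=\sum t^k$ is summed over the integers $k=ia+jb<ab$ with $i,j\ge1$. Every integer larger than $ab$ has the form $ia+jb$ with $i,j\ge1$, and $ab$ does not. Hence
$$S(t)+\frac{t^{ab+1}}{1-t}=\frac{t^{a+b}(1-t^{ab})}{(1-t^a)(1-t^b)} .$$
So $S(\zeta)=-\zeta/(1-\zeta)$, and
$$F_1(T_{a,b})=-2\cot(\pi/ab).$$
By mirror symmetry this also holds for $b\le-2$. This number is non-zero and determines $ab$, which proves 1.

For 2, take the largest $i$ with $|b_i|\ge2$. Then $F_n\neq0$ for $n=a_{i+1}\cdots a_g$. **End of proof of lemma 4.1.**

In the rest of this section, $\varphi(s,v)=(s,Y(s,v),Z(s,v))$ is a holomorphic germ with $Y(s,0)=Z(s,0)=0$ and $Y(0,v)\not\equiv0$. We assume that there is a fixed disc $|v|<\varepsilon$ on which, for all small $s\ne0$, the map $\varphi(s,\cdot)$ is injective, and is an immersion off $v=0$. Let $P(s,Y,Z)$ be the Weierstrass polynomial in $Z$ of the image.

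**Theorem 4.2.** *Suppose that, for $s\ne0$, the branch at $v=0$ is singular and not tangent to $Y=0$. Let $Z'$ be a nearest conjugate of $Z$ on this branch. Let $s^Av^B$ be the leading term of $(P_Z\circ\varphi)(Z-Z')$, taken first with respect to $v$. Then*
$$A\ge\operatorname{ord}_s(P_Z\circ\varphi).$$

**Proof of theorem 4.2.** For $r\ge0$, let $\operatorname{ord}_r$ be the monomial valuation with weights $1$ on $s$ and $r$ on $v$. Write
$$P\big(s,Y(s,v),Z(s,v)+U\big)=\sum_{i\ge1}P_i(s,v)U^i,$$
so that $P_1=P_Z\circ\varphi$. The distance from $Z$ to the nearest other root of $P$ has order
$$\delta(r)=\max_{i\ge2}\frac{\operatorname{ord}_rP_1-\operatorname{ord}_rP_i}{i-1}.$$
As $P$ is monic, $\delta\ge0$. The function $\Lambda(r)=\operatorname{ord}_rP_1+\delta(r)$ is continuous and piecewise affine on $[0,\infty)$. It equals $A+Br$ for large $r$. It therefore suffices to show that its slope is constant, since then $A=\Lambda(0)$.

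Fix $r>0$ outside a suitable finite set, put $\theta=\operatorname{ord}_rY$, and take $s\neq0$ small. By the maximum principle, the components of $\{v:|Y(s,v)|\le|s|^\theta\}$ are discs. Their images are disjoint and properly embedded in the 4-ball $\{|Y|\le|s|^\theta,\ |Z|\le1\}$.

All these discs are smooth, except the disc $\Delta$ which contains $v=0$. So the boundaries of the other discs are slice. The knot $K=\partial\Delta$, on which $|v|$ is comparable to $|s|^r$, is concordant to the algebraic knot $K_0$ of the singular point.

As $\theta$ is generic, the discriminant of $P$ is a monomial times a unit in a toric chart containing $|Y|=|s|^\theta$. By the Abhyankar–Jung theorem, so are the differences of the roots. Therefore each boundary knot is an iterated torus knot, whose successive companions are obtained by replacing clusters of roots by their centers.

The last cabling $(a_0,b_0)$ of $K_0$ has $b_0\ge2$. By lemma 4.1, the last cabling $(a,b)$ of $K$ satisfies $|b|\ge2$ and $ab=a_0b_0$.

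Suppose that a root on another boundary knot were closer to $K$, in order of magnitude, than all the other roots on $K$. That knot would be an iterated cable of $K$, or parallel to $K$. By lemma 4.1 it would not be slice. So $\delta(r)$ is attained by another root $Z''$ on $K$ itself.

The slope of $\Lambda$ at $r$ is thus the winding number of $P_Z\cdot(Z-Z'')$ along $K$. The factors of $P$ which define the other discs do not vanish on $\Delta$, so they do not contribute. What remains is the linking number of $K$ with its push-off towards $Z''$. This push-off gives the framing of the cabling torus, so the linking number is $ab=a_0b_0$. It does not depend on $r$. **End of proof of theorem 4.2.**

## 5. The sign of the twist.

Fix a chart $\psi$ above $\sigma$; we omit it from the notation. Let $p$ be the multiplicity of its transversal branch. Let $\kappa\ge0$ be the smallest number such that $x$ has order $e$ for the monomial valuation $\operatorname{ord}_\kappa$, with weights $1$ on $u$ and $\kappa$ on $v$. By genericity, $y$ and $z$ also have order $e$. Write
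$$dx\wedge dy=J\,\frac{du}u\wedge\frac{dv}v,\qquad D=\operatorname{ord}_\kappa J .$$
The function $J$ is divisible by $uv^p$ and not by $v^{p+1}$. In particular
$$p\kappa<D. \tag{5}$$
The form $dx\wedge dy/f_z$ has neither zeros nor poles on $X\setminus\Sigma$. Hence
$$f_z=u^av^{c-p}J\cdot\text{unit} \tag{6}$$
for some integer $a$, where $c$ is the order of $f_z$ in $v$. If $N$ is a solid torus, then $a=-1$.

**Lemma 5.1.** *Suppose $\kappa>0$. Then:*

*1. $\kappa\le e$, and $\kappa<e$ if the graph has a node.*

*2. A rational component of the projectivized tangent cone contains the tangent direction of $\sigma$.*

*3. There is a number $\bar e\ge\max(e,D/2)$ such that $a+(c-p)\kappa\ge(m-3)\bar e$.*

**Proof of lemma 5.1.** Some monomial $u^iv^j$ of $x$ has $j\ge1$ and $i+j\kappa=e$. If there is a node, then $i\ge1$. This proves 1.

By Newton–Puiseux, the curve $x=0$ has a branch on which $\operatorname{ord}v=\kappa\operatorname{ord}u$. Blow up points to make the ideal $(x,y,z)$ principal. As $x$ is generic, this branch passes through a general point of an exceptional curve $E$ on which $(x:y:z)$ is not constant. The exceptional tree therefore maps onto a connected union of rational components of the projectivized tangent cone. This union contains the tangent direction of $\sigma$, which proves 2.

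Normalize the valuation $\nu$ of $E$ by $\nu(u)=1$. Then $\nu(v)=\kappa$, so $\nu\ge\operatorname{ord}_\kappa$. Put $\bar e=\nu(x)\ge e$.

As $y/x$ is not constant on $E$, the form $dx\wedge dy=x\,dx\wedge d(y/x)$ has order $2\operatorname{ord}_E(x)-1$ along $E$. The form $du\wedge dv/uv$ has at most a simple pole there. Hence $D\le\nu(J)\le2\bar e$. Finally $\nu(f_z)\ge(m-1)\bar e$, and (6) gives 3. **End of proof of lemma 5.1.**

We now produce families of discs. Substitute $v=u^\kappa v'$, so that $x$ becomes $u^e$ times a unit. Write $x=s^d$ with $d$ sufficiently divisible. Then $(s,v')$ are coordinates on a ramified covering, and $Y/x$ and $Z/x$ are holomorphic and vanish on $v'=0$.

For fixed $s\neq0$ and $|v'|<\varepsilon$, the coordinate $u$ varies only by a factor close to 1. So no two points of this disc are identified by $\mu_n$. The disc is therefore mapped injectively into $X$, and immersively off its center.

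**Proposition 5.2.** *In the singular case, $\tau_1>0$ if $\kappa=0$ or if $m\ge2q(\sigma)$.*

**Proof of proposition 5.2.** Let $R\ge e$ be the order of $Y$ in $u$ after the substitution. From $dx\wedge dy=dx\wedge dY$ we get $D=e+R$. Hence $R\ge D/2$.

By genericity, $dx\wedge dz$ has order at least that of $dx\wedge dy$. So $Z$ has order at least $R$. Divide $Y$ and $Z$ by $x^{R/e}$ and apply theorem 4.2. In the new variables, $f$ is the product of $P$ and a holomorphic germ. The leading term of a holomorphic function has $s$-exponent at least the order of that function in $s$. Returning to the chart $(u,v)$, we obtain
$$A+B\kappa\ge\operatorname{ord}_\kappa f_z+R .$$
If $\kappa=0$, this gives $A>0$.

Suppose $\kappa>0$ and $m\ge2q\ge4$. By (6) and lemma 5.1,
$$\operatorname{ord}_\kappa f_z+R\ge (m-3)\frac D2+D+\frac D2=\frac{mD}2 .$$
By (5), $B\kappa\le qp\kappa<qD\le mD/2$. Hence $A>0$. **End of proof of proposition 5.2.**

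**Proposition 5.3.** *In the smooth case, let $\kappa_j$ and $e_j$ refer to the chart containing $Z_j$. There are $t_1,t_2>0$ with $t_1+t_2=1$ such that*
$$t_1\tau_1+t_2\tau_2\ge m-q(\sigma)\Big(t_1\frac{\kappa_1}{e_1}+t_2\frac{\kappa_2}{e_2}\Big).$$
*For a transversal node, $t_1=t_2=\frac12$.*

**Proof of proposition 5.3.** Use the same parameter $s$ for the two families of discs. Put $\hat Y=Y/x$ and $\hat Z=Z/x$. The function $\hat f=f/x^m$ is holomorphic in $(s,\hat Y,\hat Z)$.

On the $j$-th family, let $r_j$ be the order of $\hat Y$ in $s$, and let $s^{a_j}v'$ be its leading term. We may assume $r_1\le r_2$. Both families then map holomorphically to the space with coordinates $(s,\hat Y/s^{r_1},\hat Z)$. There we factor $\hat f=PP'$, where $P$ is the Weierstrass polynomial of the first family.

The only root of $P$ which vanishes at $Y=0$ is $\hat Z_1$. Hence $x^{-m}f_z(Z_1)(Z_1-Z_2)$ has the same leading monomial as $P'(\hat Z_1)P(\hat Z_2)$.

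Let $s^{i_1}\hat Y^{b_1}$ and $s^{i_2}\hat Y^{b_2}$ be the leading monomials of these two factors. We have $b_1,b_2>0$ and $b_1+b_2=B$. The $j$-th factor is holomorphic on the $j$-th family, so $i_j+b_ja_j\ge0$. On the other hand, by definition of the twist,
$$i_1+i_2+Ba_j=d\,\big(\tau_j+B\kappa_j/e_j-m\big).$$
Average these two equalities with the weights $t_j=b_j/B$, and use $B\le q(\sigma)$. For a node, $b_1=b_2=1$. **End of proof of proposition 5.3.**

**Proof of theorem 1.1.** Assume first that $N$ is not a solid torus. Under c), lemma 5.1 shows that $\kappa=0$ in all charts above $\sigma$.

In the singular case, proposition 5.2 gives $\tau_1>0$ under a) or c). In the smooth case, proposition 5.3 and lemma 5.1 give $t_1\tau_1+t_2\tau_2\ge0$ under a), b) or c), with strict inequality if the graph has a node. In both cases, theorem 3.2 shows that $L$ is not a link.

Assume now that $N$ is a solid torus. Then $\Sigma=\sigma$ and $\psi$ is finite, so $\kappa>0$ and c) does not hold. Let $\gamma\ge1$ be the order of $Z_1-Z_2$ in $Y$. By definition of $q$, we have $c\le p(q-\gamma)$. As $a=-1$, lemma 5.1 gives
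$$(m-3)\bar e<(q-\gamma-1)\,p\kappa .$$
Here $q-\gamma-1\ge0$, and $p\kappa<2\bar e$ by (5). Hence $m<2q$, and a) does not hold.

Under b), we have $p\kappa=\kappa\le\bar e$, so $q\le m<q-\gamma+2$. The numbers $q$ and $\gamma$ are integers here, so $\gamma=1$ and $m=q$. The transversal singularity is thus an ordinary $m$-fold point.

Remove the term in $z^{m-1}$ from $f$. As $X$ has multiplicity $m$ along $\sigma$, this curve is given by $z=g(x,y)=0$, and
$$f=z^m+b_2g^2z^{m-2}+\dots+b_mg^m .$$
Put $\zeta=z/g$. The hypersurface $\zeta^m+b_2\zeta^{m-2}+\dots+b_m=0$ is unramified over the general point of $g=0$, because the tangents are distinct. So it has isolated singularities, and it is $\tilde X$. As $X$ is irreducible, all $b_i$ vanish at the origin.

The function $g\circ\psi$ is $v$ times a unit, and it is $\mu_n$-invariant. Hence $n=1$, and we may take $g=y$. The curve $\tilde\Sigma$ is smooth, so $b_m(x,0)$ has order one, and we may take $b_m=x$.

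If $m=2$, then $X$ is the Whitney umbrella. If $m\ge3$, multiply $b_2,\dots,b_{m-1}$ by a parameter decreasing from 1 to 0. Throughout this deformation, the tangents along $|x|=\alpha$, $y=0$ stay distinct, and the normalization stays a graph over the plane $(\zeta,y)$. So $L$ does not change. It is therefore the boundary of the Milnor fiber of $z^m+xy^m$, which is not a link by [MPW1], theorem 4.2 and corollary 4.3. **End of proof of theorem 1.1.**

**Corollary 5.4.** *Let $f=z^n-g(x,y)$ be irreducible, with $n\ge2$ and $g$ not reduced. Then $L$ is a link iff $X$ is isomorphic to $z^2=xy^l$ for some $l\ge2$.*

**Proof of corollary 5.4.** The germ $z^2-xy^l$ gives $L(2l,1)$ by [MPW1]. Conversely, suppose that $L$ is a link. Transversal nodes are covered by corollary 1.2, so we exclude them.

By [MPW2], the vanishing zones are Seifert manifolds on whose leaves $z$ is constant. If $u^iv^j$ is the leading term of $z$ in a chart, the leaf is a positive multiple of $(j,-i)$. Here $i\ge0$, and $i>0$ if the graph has a node. This contradicts (4), unless $N$ is a solid torus.

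In that case $g=g_1^lg_2$, with $g_1$ irreducible and $g_2$ reduced and prime to $g_1$. Let $\mu$ be the Milnor number of $g_1$, and $k$ the intersection number of $g_1$ and $g_2$. As in [MPW2], $\arg g_1$ fibers $N$, with fibers of Euler characteristic $n(1-\mu)-(n-1)k$. This number must be positive, so $\mu=0$ and $k\le1$.

If $k=0$, then $f=z^n-y^l$, and $L$ is a connected sum of copies of $S^1\times S^2$. If $k=1$, then $f=z^n-xy^l$, and [MPW1] gives $n=2$. **End of proof of corollary 5.4.**

## 6. Examples.

**Example 1.** *Let $f=(z^a-y^{a+1})^2-xy^r$, with $a\ge1$ and $r\ge2a+3$. Then $L$ is the circle bundle of Euler number $-2ar$ over the surface of genus $a(a-1)$. In particular, it is a link.*

Here $m=2a$ and $q=r$, so $r=2a+3$ gives $q=m+3$. These germs belong to the class for which [Sg] gives an algorithm. We argue directly.

Put $g=z^a-y^{a+1}$ and $\ell=ar$. We work over the bidisc $|x|,|y|\le\alpha$, and choose $\beta$ with $\beta^r\ll|t|\ll\beta^{2a+2}$.

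Where $|y|\le\beta$, the term $xy^r$ is negligible. This part of $L$ consists of two copies of $M_g=\{g=\sqrt t,\ |x|=\alpha\}$. Each is the product of a circle with the Milnor fiber of $g$.

Where $|y|\ge\beta$, we have $|g|\ll|y|^{a+1}$. So $u=x$, $v=y^{1/a}$ and $g$ are coordinates, and the equation is
$$g^2=t+uv^\ell .$$
This part of $L$ is a double covering of a solid torus with meridian $(1,0)$. It is branched along two orbits of the free circle action with weights $(\ell,-1)$. Hence it is the product of a circle and an annulus. So $L$ is obtained by gluing the two copies of $M_g$ by a map $\phi$ with
$$\phi(\ell,-1)=(\ell,-1),\qquad\phi(1,0)=(-1,0). \tag{7}$$

The circles $h=(1,0)$ match, so $L$ is a circle bundle of the stated genus. On the side of the first copy, $\det(h,-\rho)=1$. The class $\rho$ vanishes in the first copy, and $\phi(\rho)=\rho-2\ell h$ vanishes in the second. By the relations (2) for these two blocks, the Euler number is $-2\ell$.

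**Example 2.** *There are irreducible non-isolated germs for which $L$ is a link and is not a Seifert manifold.*

Let $g$ be the equation of Orevkov's rational octic, whose only singular point is a cusp of type $(3,22)$ [O]. Its cone is one of the Seifert exceptions of [NS]. The normalization of the cone is $\mathbf C^2/\mu_8$, with the singular line given by $v=0$.

The vertical monodromy of a cone is a power of the transversal Milnor monodromy, so the vanishing zone $M_g$ is a Seifert manifold. The monomial $\lambda$ has degree 64 in $(u,v)$, and $B=66$. So $A=-2$, and the leaf of $M_g$ is a positive multiple of $h=(66,2)$.

The cusp has conductor 42. Hence there are sextic forms $k_0$ and $k$ which restrict to $uv^{47}$ and $v^{48}$. For large $r$, put
$$f=g^2-k_0k^r,\qquad\ell=47+48r .$$
The equations $k=v^{48}$ and $k_0=uv^{47}$ extend $u$ and $v$ to a neighborhood of the smooth part of the cone. By Łojasiewicz's inequality, $(u,v,g)$ are coordinates modulo $\mu_8$ on a region $|g|<|k|^K$, with $K$ independent of $r$. There $f=g^2-uv^\ell$. This shows that $f$ is irreducible, and singular exactly along the singular line of the cone.

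Choose $\beta$ with $\beta^r\ll|t|\ll\beta^{2K}$, and cut $L$ along $|k|=\beta$. The argument of example 1 applies, since the circle action is still free on $\{v\ne0\}/\mu_8$. So $L$ is the union of two copies of $M_g$, glued by (7).

Orient the leaves of the second copy by
$$h'=-\phi(h)=(66+4\ell,-2).$$
Seen from the first copy, the intersection form is minus the standard determinant, so (1) holds. Applying $\xi$ to (2) gives, for each of the two pieces,
$$e_W=-\frac{66+4\ell}{66\,\nu_T}<-\frac1{\nu_T}.$$
Thus $Q$ is negative definite and $L$ is a link. Its two pieces have hyperbolic bases and their leaves do not match, so $L$ is not a Seifert manifold.

In both examples, and in all the other exceptions known to us, the trunk is a solid torus. We do not know whether this is always so.
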